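\documentclass[11pt,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\dimAN}{\dim_{\mathrm{AN}}}
\newcommand{\NN}[1]{\ensuremath{(\mathrm N_{#1})}}
\newcommand{\GG}[1]{\ensuremath{(\mathrm G_{#1})}}
\newcommand{\SN}[1]{\ensuremath{(\mathrm S_{#1})}}

\title{Besicovitch covering conditions bound the Assouad--Nagata dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

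\begin{document}
\maketitle

\begin{abstract}
{\noindent\small We study whether the metric conditions by which de Groot and Nagata characterised topological dimension also control the asymptotic and the Assouad--Nagata dimension. We prove that both dimensions are at most $4^n-2^n$ under de Groot's condition of order $n$. In particular, they are finite for every metric space with the weak Besicovitch covering property. Exponential growth is unavoidable: every space of asymptotic dimension less than $3\cdot2^{n-1}$ has a coarsely equivalent metric satisfying de Groot's condition of order $n\ge1$. For $n=1$ we obtain the exact bounds, namely two under de Groot's condition and one under Nagata's. The proof gives each point a bounded number of labels so that nearby points share a label, and turns the labels into a cover by minimising a Hilbert space norm.}
\end{abstract}

\section{Introduction and main results}

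Let $(X,d)$ be a metric space and let $n\ge0$ be an integer. The metric satisfies \emph{Nagata's condition} \NN n if, for all $x,y_1,\ldots,y_{n+2}\in X$, there are indices $i\ne j$ such that
\[
d(y_i,y_j)\le\max\{d(x,y_i),d(x,y_j)\}.
\]
It satisfies \emph{de Groot's condition} \GG n if there are always $i\ne j$ with the weaker property
\[
d(y_i,y_j)\le\max_{1\le k\le n+2}d(x,y_k).
\]
For $n=0$, both conditions are the ultrametric inequality. They can also be read as covering properties. A family of closed balls is a \emph{Besicovitch family} if the balls have a common point and none of them contains the centre of another. Condition \NN n says that such a family has at most $n+1$ members, and \GG n says the same for balls of equal radius. A space has the \emph{weak Besicovitch covering property} if it satisfies \NN n for some $n$. The problem treated here is whether these conditions control the metric notions of dimension: must a space satisfying one of them have finite asymptotic dimension $\asdim X$, or even finite Assouad--Nagata dimension $\dimAN X$?

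The conditions come from topological dimension theory. De Groot \cite{deGroot1957} proved that a separable metrisable space has covering dimension at most $n$ if and only if it has a compatible totally bounded metric satisfying \GG n. Nagata \cite{Nagata1964} and Ostrand \cite{Ostrand1965} obtained the corresponding characterisation of arbitrary metrisable spaces by \NN n. Nagata \cite{Nagata1958} had earlier used a third condition, which we denote by \SN n: among any $n+2$ points at distance less than $2r$ from an open ball of radius $r$, two are at distance less than $2r$ from each other. Conditions \NN n and \GG n were later found to govern the differentiation of measures \cite{Preiss1983,AssouadQuentin2006}, maximal inequalities \cite{Aldaz2021}, and the consistency of nearest neighbour rules \cite{KumariPestov2024}. Their relation to other covering properties is discussed in \cite{Aldaz2019} and \cite[Section~8]{LeDonneRigot2019}.

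Earlier work answers the question for two subclasses of the spaces satisfying some \GG n. The first consists of the spaces with \SN n. Assouad \cite{Assouad1982} introduced $\dimAN$ in his study of this condition, which implies $\dimAN X\le n$. The second consists of the doubling spaces, whose Assouad--Nagata dimension is finite \cite{LangSchlichenmaier2005} and is bounded by their Assouad dimension \cite{LeDonneRajala2015}. On large scales, Dranishnikov and Zarichnyi \cite[Theorem~4.2]{DranishnikovZarichnyi2004} proved that a proper metric space has asymptotic dimension at most $n$ if and only if it is coarsely equivalent to a space with \SN n. Higes and Mitra \cite{HigesMitra2008}, solving Problem~1400 of \cite{Pearl2007}, showed that every space of asymptotic dimension at most $n$ is also coarsely equivalent to a space with \NN n. They do not treat the converse. To our knowledge, it has remained open for every $n\ge1$ whether \NN n or \GG n places any bound on the asymptotic dimension.

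Our main result gives such a bound under the weaker of the two conditions and for the larger of the two dimensions. No separability, completeness, or doubling assumption is needed.

\begin{theorem}
\label{thm:main}
If a metric space $X$ satisfies \GG n, then
\[
\asdim X\le\dimAN X\le4^n-2^n.
\]
\end{theorem}

\begin{corollary}
\label{cor:besicovitch}
Every metric space with the weak Besicovitch covering property has finite Assouad--Nagata dimension and finite asymptotic dimension.
\end{corollary}

De Groot's theorem suggests that the correct bound in Theorem~\ref{thm:main} should be $n$. The next result shows that this is false for every $n\ge1$.

\begin{theorem}
\label{thm:converse}
Let $n\ge1$. Every metric space of asymptotic dimension at most $3\cdot2^{n-1}-1$ has a coarsely equivalent metric satisfying \GG n.
\end{theorem}

Since $\asdim\Z^m=m$, the largest asymptotic dimension of a space with \GG n lies between $3\cdot2^{n-1}-1$ and $4^n-2^n$. The same holds for the Assouad--Nagata dimension. For $n=1$ both bounds equal two. In this case we can also determine the optimal bound under Nagata's condition.

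\begin{theorem}
\label{thm:one}
If a metric space $X$ satisfies \NN1, then $\dimAN X\le1$.
\end{theorem}

\begin{corollary}
\label{cor:one}
A metric space is coarsely equivalent to a space with \NN1 if and only if its asymptotic dimension is at most one. It is coarsely equivalent to a space with \GG1 if and only if its asymptotic dimension is at most two.
\end{corollary}

For $n\ge2$, we do not determine the optimal bounds. In particular, we do not decide whether \NN n implies $\dimAN X\le n$.

A small example shows where the difficulty in Theorem~\ref{thm:main} lies. Take a maximal set of points with mutual distances greater than $r$. The closed balls of radius $r$ about these points cover $X$, and \GG n bounds the multiplicity of this cover by $n+1$. The metric dimensions require more, namely that every set of sufficiently small diameter meet only boundedly many members. Let $0<\varepsilon<1$ and let $X$ consist of points $a_i,b_i$, $i\in\mathbb N$, where
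\[
d(a_i,b_i)=1,\qquad d(a_i,a_j)=\varepsilon,\qquad
d(a_i,b_j)=d(b_i,b_j)=1+\varepsilon,\qquad i\ne j.
\]
This space satisfies \NN1. The unit balls about the points $b_i$ form a partition, but the set of all $a_i$ has diameter $\varepsilon$ and meets each of them. Enlarging the balls by $\varepsilon$ makes the multiplicity infinite. Both \SN n and the doubling property control slightly enlarged balls, while \NN n and \GG n do not.

The proof therefore builds the cover in two steps. First, every point receives at most $2^n$ labels in such a way that nearby points have a label in common. Points copy label sets from their neighbours, and \GG n limits the number of times this can happen. The order of copying follows the union-by-rank rule for merging sets, see \cite{TarjanVanLeeuwen1984}. Second, the label sets occurring in a small ball form an intersecting family, to which we assign its fractional transversal of least Hilbert norm. Averaging over the radius gives a slowly varying vector whose large coordinates define the cover. Averaging over nested sets is a familiar device in the study of asymptotic dimension and property~A, see for example \cite{ArzhantsevaNibloWrightZhang2018}.

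The metric in Theorem~\ref{thm:converse} is hierarchical. As in \cite{BrodskiyDydakHigesMitra2009,HigesMitra2008}, the distance between two points is the first level at which they become adjacent. Within one level, points carry binary words, and the first position at which two words differ fixes the scale on which the points are adjacent. Fixing a scale by the first level of separation is classical for ultrametrics and is used for non-ultrametric spaces in \cite[Section~3]{ThaeleTuchel2026}. A similar binary hierarchy keeps the degrees of ordered nearest neighbour graphs logarithmic in \cite{AgostonEtAl2024}.

The results also give a description of the whole class of spaces of finite Assouad--Nagata dimension. They are exactly the spaces whose metric is comparable, up to constant factors, with a quasi-metric that has the weak Besicovitch covering property. This is proved in Section~\ref{sec:geometry}, together with consequences for embeddings, Lipschitz extensions, and maximal inequalities.

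\medskip

Section~\ref{sec:notation} fixes the notation and provides two auxiliary results. The labels are constructed in Section~\ref{sec:labels} and are used in Section~\ref{sec:upper} to prove Theorem~\ref{thm:main}. Sections~\ref{sec:lower} and~\ref{sec:one} contain the proofs of Theorems~\ref{thm:converse} and~\ref{thm:one}. Section~\ref{sec:geometry} ends with two open questions.

\section{Notation and auxiliary results}\label{sec:notation}

\subsection{Notation}

We take $\mathbb N=\{1,2,\ldots\}$ and write $|A|$ for the cardinality of a set $A$. From now on all balls are closed, so that $B(x,r)=\{y\in X:d(x,y)\le r\}$. A finite sequence of points is an $s$-chain if consecutive points are at distance at most $s$. The $s$-components of a set $E\subseteq X$ are the classes of points that can be joined by $s$-chains in $E$.

A cover of $X$ has $s$-multiplicity at most $k$ if every set of diameter at most $s$ meets at most $k$ of its members. Its mesh is the supremum of the diameters of its members. We have $\asdim X\le m$ if, for every $s>0$, there is a cover of finite mesh and of $s$-multiplicity at most $m+1$. We have $\dimAN X\le m$ if, in addition, the mesh can be bounded by $cs$ with a constant $c$ independent of $s$. In particular, $\asdim X\le\dimAN X$.

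Two metrics on $X$ are coarsely equivalent if they are bounded on the same subsets of $X\times X$. The identity is then a coarse equivalence of metric spaces in the usual sense. Asymptotic dimension is invariant under coarse equivalences, see \cite{BellDranishnikov2008}.

A symmetric function $q:X\times X\to[0,\infty)$ is \emph{comparable} with $d$ if there is $L\ge1$ such that
\begin{equation}\label{eq:comparable}
L^{-1}d(x,y)\le q(x,y)\le Ld(x,y),\qquad x,y\in X.
\end{equation}
Such a function is a quasi-metric, that is, it satisfies the triangle inequality up to a constant factor. Conditions \NN n and \GG n are defined for $q$ by the same inequalities as for a metric.

A \emph{graph} on $X$ is a reflexive symmetric relation. Related points are called adjacent, or neighbours, so every point is its own neighbour. A clique is a set of pairwise adjacent points.

\subsection{Coloured partitions}

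A \emph{$k$-coloured partition} of $X$ is a partition into nonempty cells, each of which carries one of $k$ colours. A point has the colour of its cell. The partition is \emph{$s$-separated} if $d(x,y)>s$ whenever $x$ and $y$ lie in different cells of the same colour. We use the following standard reformulation of the two dimensions, see \cite{BellDranishnikov2008} for part~(i) and \cite[Proposition~2.5]{LangSchlichenmaier2005} for part~(ii). It is usually stated for covers, and one obtains a partition by assigning each point to one member containing it.

\begin{lemma}
\label{lem:coloured}
Let $X$ be a metric space and let $m\ge0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\asdim X\le m$, then for every $s>0$ there is an $s$-separated $(m+1)$-coloured partition of $X$ of finite mesh.
\item If $\dimAN X\le m$, then there is $c>0$ such that for every $s>0$ such a partition exists with mesh at most $cs$.
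\end{enumerate}
\end{lemma}

\subsection{Fractional transversals}

Fix a set $V$ and $p\in\mathbb N$, and put $M=p^2-p+1$. By an \emph{intersecting family} we mean a nonempty family $\cF$ of nonempty subsets of $V$, each with at most $p$ elements, any two of which meet. Let $\|\cdot\|$ be the norm of the real Hilbert space $\ell^2(V)$, and put
\[
K(\cF)=\Big\{w\in\ell^2(V):w\ge0,\quad\sum_{v\in V}w_v\le\frac Mp,\quad
\sum_{v\in A}w_v\ge1\text{ for all }A\in\cF\Big\}.
\]
By a theorem of F\"uredi \cite{Furedi1981}, the fractional covering number of a finite hypergraph whose edges have at most $p$ elements is at most $p-1+1/p$ times its matching number. An intersecting family has matching number one. The theorem therefore says that $K(\cF)\ne\varnothing$ for every finite intersecting family $\cF$.

\begin{lemma}
\label{lem:transversal}
For every intersecting family $\cF$, the set $K(\cF)$ has a unique element $w(\cF)$ of least norm. It has the following properties.
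\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The vector $w(\cF)$ vanishes outside $\bigcup_{A\in\cF}A$, and $\|w(\cF)\|^2\le p$.
\item If $\cF\subseteq\cF'$ are intersecting families, then
\[
\|w(\cF')-w(\cF)\|^2\le\|w(\cF')\|^2-\|w(\cF)\|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $\sum_vw_v$ may be imposed on all finite partial sums. Hence $K(\cF)$ is an intersection of closed half-spaces. It is bounded, since $\|w\|\le\sum_vw_v$ for $w\ge0$, and is therefore weakly compact. The sets $K(\cF_0)$, where $\cF_0$ runs through the nonempty finite subfamilies of $\cF$, have the finite intersection property by F\"uredi's theorem. Their intersection $K(\cF)$ is thus nonempty. Being closed and convex, it has a unique element $w=w(\cF)$ of least norm.

We remain in $K(\cF)$ if we set the coordinates outside $\bigcup_{A\in\cF}A$ equal to zero or replace each $w_v$ by $\min\{w_v,1\}$. By minimality, neither operation changes $w$. Thus $w$ has the stated support and $\|w\|^2\le\sum_vw_v\le M/p\le p$. This proves (i).

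For (ii), put $w'=w(\cF')$. Since $w'\in K(\cF')\subseteq K(\cF)$, the minimality of $w$ along the segment from $w$ to $w'$ gives $\langle w,w'-w\rangle\ge0$. Consequently,
\[
\|w'\|^2=\|w\|^2+2\langle w,w'-w\rangle+\|w'-w\|^2\ge\|w\|^2+\|w'-w\|^2.\qedhere
\]
\end{proof}

\begin{remark}
F\"uredi's theorem only improves the constant. With $M=p^2$, the indicator function of any member of $\cF$ belongs to $K(\cF)$, and the arguments below give the bound $4^n-1$ in Theorem~\ref{thm:main}.
\end{remark}

\section{The labelling construction}\label{sec:labels}

At a fixed scale, de Groot's condition says that no point has $n+2$ pairwise non-adjacent neighbours. The next lemma uses only this information.

\begin{lemma}
\label{lem:labels}
Consider a graph on a set $X$ in which no point has $n+2$ pairwise non-adjacent neighbours. Then there are sets $\sigma(x)\subseteq X$, $x\in X$, such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
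\item $1\le|\sigma(x)|\le2^n$ for every $x\in X$,
\item $\sigma(x)\cap\sigma(y)\ne\varnothing$ whenever $x$ and $y$ are adjacent,
\item every $v\in\sigma(x)$ is joined to $x$ by a path with at most $n+1$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the points one at a time, by transfinite recursion if $X$ is infinite. At every stage, each point $x$ has a label set $\sigma(x)$ and a list of some of its neighbours, called its \emph{anchors}. The length $k(x)$ of this list is the \emph{rank} of $x$. Initially all label sets and lists are empty and no point has been treated.

In one step, choose an untreated point $y$ whose rank is smallest among the untreated points, and put
\[
T=\begin{cases}\{y\},&k(y)=0,\\ \sigma(y),&k(y)\ge1.\end{cases}
\]
Every untreated neighbour $x$ of $y$ with $\sigma(x)\cap T=\varnothing$ appends $y$ to its list and replaces $\sigma(x)$ by $\sigma(x)\cup T$. This rule also applies to $x=y$, so that $\sigma(y)=T$ afterwards in both cases. The point $y$ is then declared treated. Label sets only grow, and the data of a treated point never change again.

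We claim that the following statements hold at every stage.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $z$ has been treated and $x$ is adjacent to $z$, then $\sigma(x)\cap\sigma(z)\ne\varnothing$.
\item The anchors of a point $x$ have been treated and are pairwise non-adjacent. Each anchor $z$ of $x$ satisfies $\sigma(z)\subseteq\sigma(x)$.
\item If $k(x)=0$, then $\sigma(x)=\varnothing$. If $k(x)\ge1$, then $1\le|\sigma(x)|\le2^{k(x)-1}$, and every element of $\sigma(x)$ is joined to $x$ by a path with at most $k(x)$ edges.
\end{enumerate}
They hold initially. Suppose that they hold before the step in which $y$ is treated. By (c), the set $T$ is nonempty.

Since label sets only grow, (a) needs to be checked only for $z=y$. If $x$ was untreated before the step, then $\sigma(x)$ meets $T=\sigma(y)$ afterwards by construction. If $x$ had already been treated, then $\sigma(x)$ and $\sigma(y)$ met before the step, by (a) applied to the treated point $x$.

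For (b), suppose that $x$ appends $y$, and let $z$ be an earlier anchor of $x$. Assume that $z$ is adjacent to $y$. By (a), the sets $\sigma(y)$ and $\sigma(z)$ met before the step. In particular, $\sigma(y)$ was nonempty, so $k(y)\ge1$ and $T=\sigma(y)$. Hence $T$ met $\sigma(z)\subseteq\sigma(x)$ before the step. This contradicts the fact that $x$ appends $y$. The other assertions in (b) follow directly from the rule.

For (c), suppose that $x$ has rank $k$ and appends $y$. By the choice of $y$, its rank before the step is at most $k$. If $k=0$, then $T=\{y\}$, and the new label set of $x$ is $\{y\}$. If $k\ge1$, then $|T|\le2^{k-1}$, and the new label set has at most $2^{k-1}+2^{k-1}=2^k$ elements. In both cases every element of $T$ is joined to $y$ by at most $k$ edges, and hence to $x$ by at most $k+1$ edges. This is (c) for the new rank $k+1$.

By (b) and the assumption on the graph, no rank ever exceeds $n+1$. The data of each point therefore change at most $n+1$ times. At a limit stage we give each point its eventual data. Statements (a)--(c) persist, because each instance of them involves only finitely many points. Every step treats a new point, so the recursion ends with all points treated. Then (a) gives (ii), and also $\sigma(x)\ne\varnothing$ because $x$ is adjacent to itself. Statements (i) and (iii) follow from (c) and $k(x)\le n+1$.
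\end{proof}

\section{The upper bound}\label{sec:upper}

The sets $\{x:v\in\sigma(x)\}$ obtained from Lemma~\ref{lem:labels} form a cover in which any two nearby points lie in a common member. Three nearby points need not lie in a common member, and a small set may still meet infinitely many members. The following lemma removes this defect at a cost which is quadratic in the number of labels.

\begin{lemma}
\label{lem:cover}
Let $(X,d)$ be a metric space, let $p\in\mathbb N$ and $s>0$, and put $t=35p^7s$. Let $\sigma(x)$, $x\in X$, be subsets of a set $V$ with $1\le|\sigma(x)|\le p$, and suppose that $\sigma(x)\cap\sigma(y)\ne\varnothing$ whenever $d(x,y)\le t$. Then there is a cover $(U_v)_{v\in V}$ of $X$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Its $s$-multiplicity is at most $p^2-p+1$.
\item For every $x\in U_v$ there is $y\in B(x,t/2)$ with $v\in\sigma(y)$.
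\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=p^2-p+1$ and $N=17p^7$, so that $(2N+1)s\le t$. If $W\subseteq X$ is nonempty and $\diam W\le t$, then $\{\sigma(x):x\in W\}$ is an intersecting family. Let $w(W)$ be the vector assigned to this family by Lemma~\ref{lem:transversal}. Define $F:X\to\ell^2(V)$ by
\[
F(x)=\frac1N\sum_{k=1}^Nw\bigl(B(x,ks)\bigr).
\]
Each of these balls contains $x$. The coordinates $F_v(x)$ are therefore nonnegative and satisfy
\begin{equation}\label{eq:mass}
\sum_{v\in V}F_v(x)\le\frac Mp,\qquad
\sum_{v\in\sigma(x)}F_v(x)\ge1.
\end{equation}

We next show that $F$ varies slowly. Let $d(x,y)\le s$, and put
\[
W_k=B(x,ks)\cup B(y,ks),\qquad e_k=\|w(W_k)\|^2,\qquad k=0,\ldots,N.
\]
These numbers are defined because $\diam W_k\le(2N+1)s\le t$. For $k\ge1$ we have $W_{k-1}\subseteq B(x,ks)\subseteq W_k$. Applying Lemma~\ref{lem:transversal}(ii) to both inclusions gives
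\[
\bigl\|w(W_k)-w(B(x,ks))\bigr\|^2
\le e_k-\|w(B(x,ks))\|^2
\le e_k-e_{k-1}.
\]
The same estimate holds with $y$ in place of $x$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:transversal}(i),
\[
\|F(x)-F(y)\|
\le\frac2N\sum_{k=1}^N\sqrt{e_k-e_{k-1}}
\le2\sqrt{\frac{e_N-e_0}N}
\le2\sqrt{\frac pN}
<\frac1{2p^3}.
\]
Since $M+1\le2p^2$, it follows that
\begin{equation}\label{eq:variation}
|F_v(x)-F_v(y)|<\frac1{p(M+1)}
\qquad\text{whenever }v\in V\text{ and }d(x,y)\le s.
\end{equation}

Now set $U_v=\{x\in X:F_v(x)\ge1/p\}$. These sets cover $X$ by the second inequality in \eqref{eq:mass}, because $|\sigma(x)|\le p$. Let $E$ be a nonempty set of diameter at most $s$, and fix $x\in E$. If $E$ meets $U_v$, then \eqref{eq:variation} gives
\[
F_v(x)>\frac1p-\frac1{p(M+1)}=\frac M{p(M+1)}.
\]
By the first inequality in \eqref{eq:mass}, this holds for at most $M$ elements $v$. This proves (i).

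Finally, if $x\in U_v$, then the $v$-th coordinate of $w(B(x,ks))$ is positive for some $k\le N$. By Lemma~\ref{lem:transversal}(i), we have $v\in\sigma(y)$ for some $y\in B(x,Ns)\subseteq B(x,t/2)$. This proves (ii).
\end{proof}

Neither lemma requires the function satisfying de Groot's condition to be a metric. We therefore prove the main theorem in a slightly more general form, which will be needed in Section~\ref{sec:geometry}.

\begin{theorem}
\label{thm:quasi}
Let $(X,d)$ be a metric space, and suppose that some quasi-metric comparable with $d$ satisfies \GG n. Then $\dimAN X\le4^n-2^n$.
\end{theorem}

\begin{proof}
Let $q$ be the quasi-metric and let $L$ be as in \eqref{eq:comparable}. Fix $s>0$, and put $p=2^n$ and $t=35p^7s$. Declare $x$ and $y$ adjacent if $q(x,y)\le Lt$. Points with $d(x,y)\le t$ are adjacent, and adjacent points satisfy $d(x,y)\le L^2t$. By \GG n, no point has $n+2$ pairwise non-adjacent neighbours.

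Lemma~\ref{lem:labels} gives sets $\sigma(x)\subseteq X$ which satisfy the assumptions of Lemma~\ref{lem:cover} with $V=X$. Moreover, $d(x,v)\le(n+1)L^2t$ for every $v\in\sigma(x)$. Let $(U_v)_{v\in X}$ be the resulting cover. Its $s$-multiplicity is at most $4^n-2^n+1$, and
\[
U_v\subseteq B\bigl(v,(n+1)L^2t+t/2\bigr),\qquad v\in X.
\]
Its mesh is therefore at most $cs$, where $c=35\cdot2^{7n}\bigl(2(n+1)L^2+1\bigr)$ does not depend on~$s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:besicovitch}]
The theorem is the case $q=d$ of Theorem~\ref{thm:quasi}. The corollary follows because \NN n implies \GG n.
\end{proof}

\section{The exponential lower bound}\label{sec:lower}

We first work at a single scale. From a partition with exponentially many colours we construct a graph in which every neighbourhood is a union of $n+1$ cliques.

\begin{lemma}
\label{lem:graph}
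Let $n\ge1$ and $r,S>0$. Suppose that $X$ has a $2^nr$-separated $3\cdot2^{n-1}$-coloured partition of mesh at most $S$. Then there is a graph on $X$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item points at distance at most $r$ are adjacent,
\item adjacent points are at distance at most $S+2^nr$,
\item the neighbours of each point are covered by $n+1$ cliques.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the colours with the pairs $(a,c)$, where $a$ is a binary word of length $n-1$ and $c\in\Z/3\Z$. For $x,y\in X$, let $\ell(x,y)\in\{0,\ldots,n-1\}$ be the length of the longest common initial segment of their words. Put $R=2^{n-1}r$. For a cell $C$ of colour $(a,c)$, let $C^+$ consist of $C$ and all points of colour $(a,c-1)$ that are at distance at most $R$ from some point of $C$.

A point of colour $(a,c)$ belongs to at most two of the sets $C^+$. Indeed, apart from its own cell, only cells of colour $(a,c+1)$ can contribute. Two such cells would contain points at distance at most $2R=2^nr$, contrary to the separation.

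Declare $x$ and $y$ adjacent if they lie in a common set $C^+$, or if
\[
\ell(x,y)\le n-2\qquad\text{and}\qquad d(x,y)\le2^{\ell(x,y)}r.
\]
Since $\diam C^+\le S+2R$, property (ii) holds. We claim that, for all $x,y\in X$,
\begin{equation}\label{eq:adjacent}
d(x,y)\le2^{\ell(x,y)}r\quad\Longrightarrow\quad x\text{ and }y\text{ are adjacent}.
\end{equation}
This is part of the definition unless $\ell(x,y)=n-1$. In that case the points have colours $(a,c)$ and $(a,c')$ with the same word, and $d(x,y)\le R$. If $c=c'$, they lie in the same cell by the separation. Otherwise, after interchanging them if necessary, we have $c'=c+1$ in $\Z/3\Z$. Both points then belong to $C^+$, where $C$ is the cell of $y$. This proves \eqref{eq:adjacent}, and hence (i).

For (iii), fix $x\in X$. Each neighbour of $x$ belongs either to one of the at most two cliques $C^+$ containing $x$, or to one of the $n-1$ sets
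\[
Y_j=\{y\in X:\ell(x,y)=j,\ d(x,y)\le2^jr\},\qquad j=0,\ldots,n-2.
\]
Let $y,y'\in Y_j$. Their words agree with that of $x$ in the first $j$ positions, and both differ from it in position $j+1$. Since the words are binary, $\ell(y,y')\ge j+1$. Moreover, $d(y,y')\le2^{j+1}r$. By \eqref{eq:adjacent}, the points $y$ and $y'$ are adjacent. Thus every $Y_j$ is a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We define numbers $r_k$ and graphs $\Gamma_k$, $k\in\mathbb N$, recursively, starting with $r_1=1$. Given $r_k$, Lemma~\ref{lem:coloured}(i) provides a $2^nr_k$-separated $3\cdot2^{n-1}$-coloured partition of mesh at most some $S_k\in(0,\infty)$. Let $\Gamma_k$ be the graph given by Lemma~\ref{lem:graph}, and put $r_{k+1}=2(S_k+2^nr_k)$. Then $r_k\to\infty$. By parts (i) and (ii) of that lemma, points joined by a path with at most two edges in $\Gamma_k$ are adjacent in $\Gamma_{k+1}$. In particular, the graphs increase with $k$.

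Put $D(x,x)=0$, and for $x\ne y$ let $D(x,y)$ be the least $k$ such that $x$ and $y$ are adjacent in $\Gamma_k$. For three distinct points,
\[
D(x,z)\le\max\{D(x,y),D(y,z)\}+1\le D(x,y)+D(y,z),
\]
so $D$ is a metric. It is coarsely equivalent to $d$, because $d(x,y)\le r_k$ implies $D(x,y)\le k$, and $D(x,y)\le k$ implies $d(x,y)\le r_{k+1}$.

It remains to verify \GG n. Given $x,y_1,\ldots,y_{n+2}$, put $k=\max_iD(x,y_i)$. If $k=0$, all points coincide. Otherwise every $y_i$ is a neighbour of $x$ in $\Gamma_k$. By Lemma~\ref{lem:graph}(iii), there are $i\ne j$ such that $y_i$ and $y_j$ lie in a common clique of $\Gamma_k$. Hence $D(y_i,y_j)\le k$.
\end{proof}

\section{The one-dimensional case}\label{sec:one}

Throughout this section, $(X,d)$ satisfies \NN1. Theorem~\ref{thm:main} gives $\dimAN X\le2$, and by Theorem~\ref{thm:converse} no argument using only \GG1 can improve this. We use balls of two different radii to show that the boundary of a union of balls is uniformly disconnected. For $U\subseteq X$ and $\delta>0$, put
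\[
\partial_\delta U=\{y\in X\setminus U:d(x,y)\le\delta\text{ for some }x\in U\}.
\]

\begin{lemma}
\label{lem:boundary}
Let $t>0$, and let $U$ be a union of balls of radius $t$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $x\in U$ and $y,y'\in B(x,t)\setminus U$, then $d(y,y')\le\max\{d(x,y),d(x,y')\}$.
\item If $0<3\delta\le t$, then every $\delta$-component of $\partial_\delta U$ has diameter at most $3\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $a$ with $x\in B(a,t)\subseteq U$. Then $d(a,y)>t\ge\max\{d(x,a),d(x,y)\}$, and the same holds for $y'$. When \NN1 is applied to the point $x$ and the three points $a,y,y'$, the required inequality must therefore hold for the pair $y,y'$.

Suppose that (ii) fails. Then there is a $\delta$-chain $y_0,\ldots,y_k$ in $\partial_\delta U$ such that $y_0,\ldots,y_{k-1}$ belong to $B=B(y_0,3\delta)$ and $y_k\notin B$. Choose $x_j\in U$ with $d(x_j,y_j)\le\delta$. Since $x_0\in B$, there is a largest index $i<k$ with $x_i\in B$. We show by downward induction that
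\begin{equation}\label{eq:chain}
d(y_j,y_k)\le2\delta,\qquad i\le j\le k-1.
\end{equation}
This holds for $j=k-1$. Suppose that it holds for some $j>i$. The point $y_j$ belongs to $B$, while $x_j$ and $y_k$ lie outside $B$ and within distance $2\delta$ of $y_j$. Part~(i), applied to the ball $B$, gives $d(x_j,y_k)\le2\delta$. Now $x_j$ belongs to $U$, while $y_{j-1}$ and $y_k$ lie outside $U$ and within distance $2\delta$ of $x_j$. Part~(i), applied to $U$, gives $d(y_{j-1},y_k)\le2\delta$. This proves \eqref{eq:chain}.

Taking $j=i$, we obtain $d(x_i,y_k)\le3\delta$. We also have $d(x_i,y_0)\le3\delta$, since $x_i\in B$. A final application of part~(i) to $U$ yields $d(y_0,y_k)\le3\delta$, which contradicts $y_k\notin B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix $s>0$ and put $t=15s$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:coloured}(ii), there is a $3t$-separated $3$-coloured partition of $X$ of mesh at most $3ct$, where $c$ does not depend on $s$. For $i=1,2,3$, let $U_i$ be the union of the balls of radius $t$ about the points of colour $i$. The parts of $U_i$ which come from different cells are at distance at least $t>s$ from each other. Hence every $s$-component of $U_i$ has diameter at most $(3c+2)t$.

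Put $Z=\partial_sU_1\cup\partial_sU_2$. An $s$-chain in $X\setminus Z$ can neither enter nor leave $U_1$, and the same is true for $U_2$. It is therefore contained in $U_1$, in $U_2$, or in $X\setminus(U_1\cup U_2)\subseteq U_3$. Thus the $s$-components of $X\setminus Z$ have diameter at most $(3c+2)t$.

Now consider an $s$-chain in $Z$. A run of consecutive points outside $\partial_sU_2$ is an $s$-chain in $\partial_sU_1$ and has diameter at most $3s$ by Lemma~\ref{lem:boundary}(ii). If the chain meets $\partial_sU_2$, its points in this set therefore form a $5s$-chain in $\partial_{5s}U_2$, and each of its other points is within distance $4s$ of one of them. By the same lemma with $\delta=5s$, this $5s$-chain has diameter at most $15s$. Hence the $s$-components of $Z$ have diameter at most $23s$.

The $s$-components of $Z$ and of $X\setminus Z$ together form a cover of $X$ of mesh at most $15(3c+2)s$. A set of diameter at most $s$ meets at most one component of each kind. This proves $\dimAN X\le1$.
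\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
The dimension bounds are necessary by Theorems~\ref{thm:one} and~\ref{thm:main} and the coarse invariance of asymptotic dimension. They are sufficient by the theorem of Higes and Mitra \cite{HigesMitra2008} stated in the introduction and by Theorem~\ref{thm:converse}, respectively.
\end{proof}

\section{Geometry of spaces with a covering property}\label{sec:geometry}

Conditions \NN n and \GG n depend on exact comparisons of distances, whereas the two dimensions are invariant under large changes of the metric. The next corollary shows that, as far as finiteness is concerned, this is the only difference between them. The passage from (i) to (ii) is the pigeonhole construction of Higes and Mitra \cite{HigesMitra2008}, carried out on all scales with linear control. The new implication is the one from (iii) to (i).

\begin{corollary}
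\label{cor:characterisation}
For a metric space $(X,d)$, the following statements are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\dimAN X<\infty$.
\item Some quasi-metric comparable with $d$ satisfies \NN n for some $n$.
\item Some quasi-metric comparable with $d$ satisfies \GG n for some $n$.
\end{enumerate}
Similarly, $\asdim X<\infty$ if and only if $X$ is coarsely equivalent to a metric space with the weak Besicovitch covering property.
\end{corollary}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{thm:quasi}. The last assertion follows from Corollary~\ref{cor:besicovitch} and the theorem of Higes and Mitra.

Suppose that $\dimAN X\le n$, and let $c$ be as in Lemma~\ref{lem:coloured}(ii). Put $a=3c+2$ and $r_j=(4a)^j$ for $j\in\Z$. For each $j$, choose a $3r_j$-separated $(n+1)$-coloured partition of mesh at most $3cr_j$. Replace each cell by the union of the balls of radius $r_j$ about its points, and call the resulting coloured sets the blocks of level $j$. They have diameter at most $ar_j$. Points in different blocks of level $j$ and of the same colour are at distance greater than $r_j$, and any two points at distance at most $r_j$ lie in a common block of level $j$.

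An $(i,j)$-path is a finite sequence of points in which every step takes place within a specified block of colour $i$ and level at most $j$. We claim that the endpoints of such a path are at distance at most $2ar_j$. This is trivial for a path without steps. Otherwise, use induction on the difference between $j$ and the lowest level occurring in the path. The steps of level $j$ divide the path into $(i,j-1)$-paths, each with endpoints at distance at most $2ar_{j-1}=r_j/2$. All steps of level $j$ therefore take place in the same block. Hence the endpoints of the whole path are at distance at most $ar_j+r_j\le2ar_j$.

Let $u_i(x,y)\in[0,\infty]$ be the infimum of the numbers $r_j$ for which $x$ and $y$ are joined by an $(i,j)$-path, and put $q=\min_iu_i$. The claim and the last property of the blocks give $d/(2a)\le q\le4ad$. Concatenating paths shows that every $u_i$ satisfies the ultrametric inequality. Given $x,y_1,\ldots,y_{n+2}$, there are $k\ne l$ and a colour $i$ such that $q(x,y_k)=u_i(x,y_k)$ and $q(x,y_l)=u_i(x,y_l)$. Then
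\[
q(y_k,y_l)\le u_i(y_k,y_l)\le\max\{q(x,y_k),q(x,y_l)\}.
\]
Thus $q$ satisfies \NN n.
\end{proof}

Lang and Schlichenmaier \cite{LangSchlichenmaier2005} proved that a space $X$ with $\dimAN X\le m$ embeds quasisymmetrically into a product of $m+1$ metric trees. They also proved that Lipschitz maps from subsets of such a space into a complete Lipschitz $(m-1)$-connected space, and in particular into a Banach space, extend to $X$ with the Lipschitz constant multiplied by a bounded factor. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}
\label{cor:extension}
Let $X$ satisfy \GG n for some $n$, for example because it has the weak Besicovitch covering property. Then $X$ embeds quasisymmetrically into a finite product of metric trees. Moreover, for every Banach space $Y$ there is $C<\infty$ such that every $1$-Lipschitz map from a subset of $X$ to $Y$ has a $C$-Lipschitz extension to $X$.
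\end{corollary}

Finite dimension can also be deduced from a purely analytic hypothesis. For a finitely supported measure $\mu$ on $X$, a function $f\ge0$, and a point $x$ in the support of $\mu$, put
\[
A_rf(x)=\frac1{\mu(B(x,r))}\int_{B(x,r)}f\,d\mu.
\]
The test measure in the next proof is the usual one for Besicovitch families, compare \cite{Aldaz2021}.

\begin{corollary}
\label{cor:maximal}
Let $K\in\mathbb N$, and suppose that
\[
\lambda\,\mu(\{A_rf\ge\lambda\})\le K\int f\,d\mu
\]
for every finitely supported measure $\mu$ on $X$, every $f\ge0$, and all $r,\lambda>0$. Then $\dimAN X<4^{K-1}$. In particular, this holds if the centred maximal operator is of weak type $(1,1)$ with constant $K$ for every such measure.
\end{corollary}

\begin{proof}
Suppose that \GG{K-1} fails. Then there are $x\in X$, $r>0$, and points $y_1,\ldots,y_{K+1}$ in $B(x,r)$ with mutual distances greater than $r$. None of them equals $x$. For $\varepsilon>0$, put $\mu=\varepsilon\delta_x+\sum_i\delta_{y_i}$ and $f=\varepsilon^{-1}\mathbf 1_{\{x\}}$. Then $\int f\,d\mu=1$ and $A_rf(y_i)=1/(1+\varepsilon)$ for every $i$. The hypothesis gives $K+1\le K(1+\varepsilon)$, which is false for small $\varepsilon$. Hence $X$ satisfies \GG{K-1}, and Theorem~\ref{thm:main} applies. The last assertion follows because the centred maximal operator is $\sup_{r>0}A_r$.
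\end{proof}

\medskip

Two quantitative questions are not settled by our arguments.

\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Does \NN n imply $\dimAN X\le n$ for $n\ge2$? The proof of Theorem~\ref{thm:main} uses balls of a single radius, and Theorem~\ref{thm:converse} shows that such an argument cannot give a subexponential bound.

\item What is the largest asymptotic dimension of a space satisfying \GG n? Its exponential growth rate lies between $2$ and $4$. In the first undecided case $n=2$, the value lies between $5$ and $12$.
\end{enumerate}

\end{document}
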